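\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A characterization of the geometric Ricci condition]{A characterization of the geometric Ricci condition on group von Neumann algebras}
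\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the geometric Ricci condition of Li, Junge and LaRacuente, with an arbitrary constant, for all symmetric Markov semigroups of Fourier multipliers. It holds exactly when the associated cocycle admits a positive definite kernel of B\'ezout type. For finite groups, the optimal constant is therefore the value of a semidefinite program. We use this criterion to answer a question of Wirth in the negative: there is a finitely generated group whose word-length semigroup satisfies the complete $\Gamma_2$-criterion with a positive constant, but the geometric Ricci condition with no positive constant. The same semigroup satisfies the complete gradient estimate with a positive constant for every operator mean. A second example separates the $\Gamma_2$-criterion from its complete version.
\end{abstract}

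\maketitle

\section{Introduction}

On a Riemannian manifold, a lower Ricci curvature bound can be read off from Bochner's formula in two ways: as the inequality $\Gamma_2\geq\kappa\Gamma$ for functions \cite{BE85}, or as a comparison between the Hodge Laplacian and the connection Laplacian on $1$-forms. Both readings have counterparts for quantum Markov semigroups. The first leads to the $\Gamma_2$-criterion and its complete version \cite{JZ15}, the second to the geometric Ricci condition \cite{LJL25}. The geometric Ricci condition implies the complete $\Gamma_2$-criterion and the complete gradient estimate of \cite{WZ21}, and with a positive constant it yields the complete modified logarithmic Sobolev inequality.

One would like to know whether the two readings remain equivalent. For word-length semigroups, Wirth \cite{Wir26} recently proved that they do for the largest possible constant $\kappa=1$, where both single out the Cayley graphs that are partial cubes. He leaves open whether the complete $\Gamma_2$-criterion implies the geometric Ricci condition for word-length semigroups in general. In the same spirit, Brannan, Gao and Junge \cite[Section 2]{BGJ23} ask whether the complete gradient estimate is equivalent to the geometric Ricci condition. A common obstacle is that this condition asserts the existence of an unspecified larger von Neumann algebra with a second Markov semigroup. This makes it hard to verify and hard to refute.

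In this article we eliminate the larger algebra for all semigroups of Fourier multipliers. We show that the geometric Ricci condition with constant $\kappa$ is equivalent to the existence of an invariant kernel, defined on the group and its cocycle, that satisfies one linear equation and two positivity conditions (Theorem~\ref{thm:main}). Moreover, whenever the condition holds, it can be realized on one canonical algebra with a scalar Ricci operator. Thus the characterization for $\kappa=1$ in \cite{Wir26} becomes part of a criterion for every constant, every countable group and every conditionally negative definite function.

The criterion has a geometric consequence. Consider the polynomials of degree at most two that vanish on a finite part of the orbit of the cocycle. The complete $\Gamma_2$-criterion with a positive constant forces the points of the orbit to be simple zeros of this system. We show that positive geometric Ricci curvature forces \emph{all} its zeros to be real and simple, including those that do not come from the group (Corollary~\ref{cor:zeros}).

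This allows us to answer both questions in the negative (Theorem~\ref{thm:separation}). We construct a finite generating set of a free group for which the word-length semigroup satisfies the complete $\Gamma_2$-criterion with constant $1/24$, and the complete gradient estimate with a positive constant for every operator mean, while the geometric Ricci condition fails for every positive constant. A second word-length semigroup satisfies the $\Gamma_2$-criterion with a positive constant, but not its complete version. For amenable groups these last two conditions coincide \cite[Proposition 3.1]{Wir26}. Hence the three curvature notions in \cite{Wir26} already differ in whether the curvature is positive.

The closest earlier work concerns the intertwining method of Carlen and Maas \cite{CM17}, developed further in \cite{WZ21,MWZ24}. In \cite{MWZ24}, a gap is found between the optimal constants for intertwining curvature and for entropic curvature. Our counterexample is of a different kind, since it satisfies the intertwining conditions of \cite{WZ21} with a positive constant.

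The proof of the characterization has two parts. Given a semigroup on a larger algebra, we obtain the kernel by comparing left and right multiplication in its GNS bimodules. Conversely, a kernel determines a bimodule connection in the spirit of \cite{Mou95}. We extend this connection to a closable derivation on a crossed product of a free Gaussian algebra. The bimodule needed for this resembles the twisted Fock spaces of \cite{BS94}, but no braid relation is required.

Section~\ref{sec:prelim} recalls the curvature notions and the results we use. The characterization is proved in Section~\ref{sec:main}, and the counterexamples are constructed in Section~\ref{sec:separation}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable group and $\ell\colon G\to[0,\infty)$ is a symmetric conditionally negative definite (cnd) function with $\ell(e)=0$. We write $(T_t^\ell)_{t\geq0}$ for the quantum Markov semigroup on $L(G)$ given by $T_t^\ell\lambda_g=e^{-t\ell(g)}\lambda_g$. If $\ell=\ell_S$ is the word length for a symmetric generating set $S$, it is called a \emph{word-length semigroup}.

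There are a real Hilbert space $H$, an orthogonal representation $\pi$ on $H$ and a map $b\colon G\to H$ such that $b(gh)=b(g)+\pi_gb(h)$, $\norm{b(g)}^2=\ell(g)$, and the linear span $V$ of $b(G)$ is dense in $H$. These data are unique up to isomorphism \cite{BdlHV08}. We put
\begin{equation*}
d(x,y)=\ell(x^{-1}y)=\norm{b(x)-b(y)}^2,\qquad K(x,y)=\langle b(x),b(y)\rangle.
\end{equation*}

For a scalar kernel $k$ and a finitely supported family $f=(f_x)$ of scalars or Hilbert space vectors, let $k[f]=\sum_{x,y}k(x,y)\langle f_x,f_y\rangle$. We write $k\geq0$ if $k$ is positive semidefinite, and $\circ$ denotes the entrywise product. The semigroup satisfies the \emph{$\Gamma_2$-criterion with constant $\kappa$} if $(K\circ K)[f]\geq\kappa K[f]$ for all families of the form $f_g=c_g\lambda_g\varphi$ with $c_g\in\mathbb C$ and $\varphi\in\ell^2(G)$. The \emph{complete $\Gamma_2$-criterion with constant $\kappa$} is equivalent to $K\circ K\geq\kappa K$ \cite[Lemma 2.1]{Wir26}.

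A \emph{derivation triple} consists of a von Neumann algebra $\hat M\supset L(G)$, a faithful normal tracial state $\hat\tau$ extending the canonical trace, and a real closable derivation $\delta$ from a weak$^\ast$ dense $\ast$-subalgebra of $L(G)$ to $L^2(\hat M)$ such that $T_t^\ell=e^{-t\delta^\ast\bar\delta}$. The Leibniz rule remains valid for $\bar\delta$ on $L(G)\cap\dom\bar\delta$ \cite{DL92}, and in particular on $\mathbb CG$. Let $\mathcal H_\delta$ be the closed $L(G)$-bimodule generated by the range of $\delta$.

The \emph{geometric Ricci condition with constant $\kappa$} holds if there are a derivation triple, a $\hat\tau$-symmetric quantum Markov semigroup $\hat T_t=e^{-t\hat L}$ on $\hat M$ that extends $T^\ell_t$, and a bounded bimodule map $R\colon\mathcal H_\delta\to L^2(\hat M)$ with $\langle\xi,R\xi\rangle\geq\kappa\norm\xi^2$, such that $\bar\delta T_t^\ell=e^{-t(\hat L+R)}\bar\delta$. Since $\mathbb CG$ is a core for $\bar\delta$, the last identity amounts to
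\begin{equation}\label{eq:GRic}
\bar\delta(\lambda_g)\in\dom\hat L,\qquad(\hat L+R)\bar\delta(\lambda_g)=\ell(g)\bar\delta(\lambda_g)\qquad(g\in G).
\end{equation}
The requirement that $\hat T_t$ extends $T^\ell_t$ is not displayed in \cite{Wir26}. It is part of the definition in \cite[Definition 2.3]{BGJ23} and is used there to derive the complete $\Gamma_2$-criterion.

The tangent bimodule of the semigroup is $H_{\mathbb C}\otimes\ell^2(G)$. It is spanned by vectors $\xi\lambda_g$ subject to $\lambda_g\xi=\pi_g(\xi)\lambda_g$, and it carries the involution $\xi\lambda_g\mapsto\lambda_g^\ast\bar\xi$ and the derivation $\partial\lambda_g=ib(g)\lambda_g$. For an operator mean $\Lambda$ and a density $\rho$, let $\norm\cdot_\rho^2$ be the quadratic form of the $\Lambda$-mean of left and right multiplication by $\rho$. The \emph{complete gradient estimate with constant $\kappa$} is the inequality $\norm{\partial T^\ell_ta}_\rho^2\leq e^{-2\kappa t}\norm{\partial a}^2_{T^\ell_t\rho}$, required to hold after tensoring with any finite von Neumann algebra. By \cite[Section 3]{WZ21}, it holds for every $\Lambda$ if there are bounded operators $\vec P_t$ on the tangent bimodule that commute with the involution and satisfy, also after tensoring,
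\begin{equation}\label{eq:intertwining}
\partial T^\ell_t=\vec P_t\partial,\qquad\vec\Gamma(\vec P_t\zeta)\leq e^{-2\kappa t}T^\ell_t\vec\Gamma(\zeta).
\end{equation}
Here $\vec\Gamma(\sum_g\xi_g\lambda_g)=\sum_{g,h}\langle\xi_g,\xi_h\rangle\lambda_{g^{-1}h}$.

Let $N$ be the von Neumann algebra generated by the free semicircular variables $s(\xi)$, $\xi\in H$, on the full Fock space over $H_{\mathbb C}$ \cite{VDN92}. The \emph{Wick words} are defined by $W(\emptyset)=1$, $W(\xi)=s(\xi)$ and
\begin{equation}\label{eq:Wick}
W(\xi_1,\dots,\xi_n)=s(\xi_1)W(\xi_2,\dots,\xi_n)-\langle\xi_1,\xi_2\rangle W(\xi_3,\dots,\xi_n).
\end{equation}
The map $W(\xi_1,\dots,\xi_n)\mapsto\xi_1\otimes\dots\otimes\xi_n$ identifies $L^2(N)$ with the Fock space. The group acts on $N$ by $\alpha_g(s(\xi))=s(\pi_g\xi)$. The crossed product $N\rtimes G$, together with $\delta(\lambda_g)=i\,s(b(g))\lambda_g$, is a derivation triple, which we call the \emph{free Gaussian triple}.

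Finally, we use the following consequence of \cite[Theorem 8.3]{CS03}. Let $\hat\partial$ be a closable derivation from a weak$^\ast$ dense unital $\ast$-subalgebra of a tracial von Neumann algebra to a Hilbert bimodule. Suppose that an antiunitary involution $\mathcal J$ exchanges the two actions and satisfies $\mathcal J\hat\partial(a)=\hat\partial(a^\ast)$. Then the closure of $a\mapsto\norm{\hat\partial a}^2$ is the Dirichlet form of a symmetric quantum Markov semigroup.

\section{Main result}\label{sec:main}

Let $\kappa\in\mathbb R$. A \emph{B\'ezout kernel with constant $\kappa$} for $\ell$ is a family $(\Psi_{x,y})_{x,y\in G}$ of symmetric real bilinear forms on $V$ such that
\begin{equation*}
\Psi_{x,y}=\Psi_{y,x},\qquad\Psi_{gx,gy}(\pi_g\xi,\pi_g\eta)=\Psi_{x,y}(\xi,\eta),
\end{equation*}
and such that the following hold for all $x,y\in G$, $\xi\in V$ and all finite families $(x_i,\xi_i)$ in $G\times V$:
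\begin{enumerate}[label=(B\arabic*),itemsep=3pt]
\item $\Psi_{x,y}(\xi,b(y)-b(x))=-\kappa\langle\xi,b(y)-b(x)\rangle$;
\item $\sum_{i,j}\Psi_{x_i,x_j}(\xi_i,\xi_j)\geq0$;
\item $\sum_{i,j}\Psi_{x_i,x_j}(\xi_i,\xi_j)\leq4\sum_{i,j}K(x_i,x_j)\langle\xi_i,\xi_j\rangle$ if $\sum_i\xi_i=0$.
\end{enumerate}
The name refers to Hermite's criterion, by which a real polynomial has only real and simple roots if and only if its B\'ezoutian with its derivative is positive definite (see \cite{KN81}).

\begin{lemma}\label{lem:factorization}
Let $\Psi$ be a B\'ezout kernel. There are a real Hilbert space $E$ with an orthogonal representation $U$, a linear map $\Theta_0\colon V\to E$ and an operator $\Theta_1\colon H\otimes H\to E$ of norm at most $2$ with the following properties, where $\Theta(p)\xi=\Theta_0\xi+\Theta_1(p\otimes\xi)$.
\begin{enumerate}[(a)]
\item $\Psi_{x,y}(\xi,\eta)=\langle\Theta(b(x))\xi,\Theta(b(y))\eta\rangle$.
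\item $U_g\Theta_1=\Theta_1(\pi_g\otimes\pi_g)$ and $U_g\Theta_0=\Theta(b(g))\pi_g$.
\item For $p,q\in H$, the expressions $\langle\Theta_1(p\otimes\xi),\Theta_0\eta\rangle$ and $\langle\Theta_1(p\otimes\xi),\Theta_1(q\otimes\eta)\rangle$ are symmetric in $\xi,\eta\in V$.
\item The adjoint of $\Theta_0$ is densely defined.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B2) there are linear maps $\theta_x\colon V\to E$, whose ranges span a dense subspace of a Hilbert space $E$, with $\Psi_{x,y}(\xi,\eta)=\langle\theta_x\xi,\theta_y\eta\rangle$. Put
\begin{equation*}
\Theta_0=\theta_e,\qquad\Theta_1\Big(\sum_ib(x_i)\otimes\xi_i\Big)=\sum_i(\theta_{x_i}-\theta_e)\xi_i.
\end{equation*}
Applying (B3) to the family $(x_i,\xi_i)$ enlarged by $(e,-\sum_i\xi_i)$, we see that $\Theta_1$ is well defined and has norm at most $2$. This gives (a). By invariance, $U_g\theta_x\xi=\theta_{gx}\pi_g\xi$ defines an orthogonal representation, and (b) follows from the cocycle identity.

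The expression $\langle\Theta(p)\xi,\Theta(q)\eta\rangle$ is affine in $p$ and in $q$, and it is symmetric in $\xi,\eta$ if $p,q\in b(G)$. Hence it is symmetric for all $p,q\in H$. Comparing homogeneous parts gives (c).

By (c), the vectors $\Theta_1(p\otimes\eta)$ with $\eta\in V$ belong to $\dom\Theta_0^\ast$. By (B1) with $x=e$, so does $\Theta(b(y))b(y)$, and hence $\Theta_0b(y)$. Thus $\dom\Theta_0^\ast$ contains the ranges of all $\theta_x$.
\end{proof}

Let $\mathcal A\subset N\rtimes G$ be the $\ast$-algebra generated by $s(V)$ and $\lambda(G)$. It is the direct sum of the mutually orthogonal spaces
\begin{equation*}
\mathcal A_{n,g}=\operatorname{span}\{W(\xi_1,\dots,\xi_n)\lambda_g\mid\xi_1,\dots,\xi_n\in V\}\qquad(n\geq0,\ g\in G).
\end{equation*}

\begin{proposition}\label{prop:extension}
For every B\'ezout kernel $\Psi$ there is a symmetric quantum Markov semigroup on $N\rtimes G$ whose Dirichlet form $\hat{\mathcal E}$ has the core $\mathcal A$, makes the spaces $\mathcal A_{n,g}$ mutually orthogonal, and satisfies
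\begin{equation}\label{eq:energy}
\hat{\mathcal E}(\lambda_g,\lambda_g)=\ell(g),\qquad\hat{\mathcal E}(s(\xi)\lambda_g,s(\eta)\lambda_g)=\Psi_{e,g}(\xi,\eta)+\ell(g)\langle\xi,\eta\rangle
\end{equation}
for $g\in G$ and $\xi,\eta\in V$.
\end{proposition}
\begin{proof}
\emph{Step 1: A graded Hilbert space.} We use the notation of Lemma~\ref{lem:factorization}. The operator $D=(4-\Theta_1^\ast\Theta_1)^{1/2}$ commutes with $\pi_g\otimes\pi_g$. Put $\cK_0=H$ and $\cK_1=E\oplus(H\otimes H)$. For $\xi\in H$ and $p\in\cK_0$ let
\begin{equation*}
\sfl(\xi)p=\tfrac12\big(\Theta_1(p\otimes\xi),D(p\otimes\xi)\big),\qquad\sfr(\xi)p=\tfrac12\big(-\Theta_1(p\otimes\xi),D(p\otimes\xi)\big).
\end{equation*}
These formulas define isometries $H\otimes\cK_0\to\cK_1$ and $\cK_0\otimes H\to\cK_1$. For $n\geq1$ consider
\begin{equation*}
\cN_{n,i}=H^{\otimes(i-1)}\otimes\cK_1\otimes H^{\otimes(n-i)},\qquad\cM_{n,i}=H^{\otimes i}\otimes\cK_0\otimes H^{\otimes(n-i)}.
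\end{equation*}
For $1\leq i<n$, the space $\cM_{n,i}$ embeds into $\cN_{n,i}$ by means of $\sfl$ and into $\cN_{n,i+1}$ by means of $\sfr$. We glue the spaces $\cN_{n,i}$ along these subspaces:
\begin{equation*}
\cK_n=\cN_{n,1}\oplus(\cN_{n,2}\ominus\cM_{n,1})\oplus\dots\oplus(\cN_{n,n}\ominus\cM_{n,n-1}).
\end{equation*}
Here $\cN_{n,i+1}$ is embedded inductively, by regarding $\cM_{n,i}$ as a subspace of $\cN_{n,i}$. If $P_i$ denotes the projection onto $\cM_{n,i}$, then
\begin{equation}\label{eq:gluing}
\langle\zeta',\zeta\rangle=\langle\zeta',P_i\cdots P_{j-1}\zeta\rangle\qquad(\zeta'\in\cN_{n,i},\ \zeta\in\cN_{n,j},\ i<j).
\end{equation}
This description of the inner product is invariant under reversing the order of the factors, and it is compatible with adding factors at either end. Let $\cK$ be the complexification of $\bigoplus_{n\geq0}\cK_n$.

\emph{Step 2: The bimodule structure.} On $\cK_n$ with $n\geq1$, let $\sfl(\xi)$ and $\sfr(\xi)$ be the operators of tensoring with $\xi$ on the left and on the right. By \eqref{eq:gluing} and the identifications made above,
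\begin{equation}\label{eq:Toeplitz}
\sfl(\xi)^\ast\sfl(\eta)=\sfr(\xi)^\ast\sfr(\eta)=\langle\xi,\eta\rangle,\qquad\sfl(\xi)\sfr(\eta)=\sfr(\eta)\sfl(\xi)
\end{equation}
on $\cK$. We claim that
\begin{equation}\label{eq:commute}
\sfr(\eta)^\ast\sfl(\xi)=\sfl(\xi)\sfr(\eta)^\ast,\qquad\sfl(\xi)^\ast\sfr(\eta)=\sfr(\eta)\sfl(\xi)^\ast\qquad\text{on }\cK_n,\ n\geq1.
\end{equation}
The second identity is the adjoint of the first. On vectors in $\sfr(H)\cK_{n-1}$, the first follows from \eqref{eq:Toeplitz}. The orthogonal complement of these vectors in $\cK_n$ is $H^{\otimes(n-1)}\otimes(\sfr(H)\cK_0)^\perp$. The operator $\sfl(\xi)$ maps it into the corresponding subspace of $\cK_{n+1}$, so both sides vanish on it. This proves the claim.

For $p,q\in\cK_0$ we have
\begin{equation*}
\langle\sfl(\xi)q,\sfr(\eta)p\rangle=\langle q,p\rangle\langle\xi,\eta\rangle-\tfrac12\langle\Theta_1(q\otimes\xi),\Theta_1(p\otimes\eta)\rangle.
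\end{equation*}
Hence Lemma~\ref{lem:factorization}(c) gives $\sfl(\xi)^\ast\sfr(\eta)=\sfr(\eta)^\ast\sfl(\xi)$ on $\cK_0$. Together with \eqref{eq:Toeplitz} and \eqref{eq:commute}, this shows that $\sfl(\xi)+\sfl(\xi)^\ast$ commutes with $\sfr(\eta)+\sfr(\eta)^\ast$.

The operators $\sfl(\xi)$ satisfy \eqref{eq:Toeplitz} and raise the degree. They are therefore unitarily equivalent to a multiple of the creation operators on the full Fock space, and the same is true for the $\sfr(\xi)$. Thus
\begin{equation*}
s(\xi)\zeta=(\sfl(\xi)+\sfl(\xi)^\ast)\zeta,\qquad\zeta s(\xi)=(\sfr(\xi)+\sfr(\xi)^\ast)\zeta
\end{equation*}
make $\cK$ a normal $N$-bimodule.

Let $G$ act by $\pi$ on $\cK_0$, by $U\oplus(\pi\otimes\pi)$ on $\cK_1$ and diagonally on $\cK_n$. We denote this representation again by $U$. It satisfies $U_g\sfl(\xi)U_g^\ast=\sfl(\pi_g\xi)$, and likewise for $\sfr$. Let $J$ be $-1$ on $\cK_0$ and $1\oplus(-1)$ on $\cK_1$. Extend it to $\cK_n$ by reversing the order of the factors, and to $\cK$ antilinearly. Then $J$ commutes with $U$ and $J\sfl(\xi)=\sfr(\xi)J$. Consequently $\cK\otimes\ell^2(G)$ is an $(N\rtimes G)$-bimodule with involution $\mathcal J$, where
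\begin{gather*}
(a\lambda_h)(\zeta\lambda_g)=(aU_h\zeta)\lambda_{hg},\qquad(\zeta\lambda_g)(a\lambda_h)=(\zeta\alpha_g(a))\lambda_{gh},\\
\mathcal J(\zeta\lambda_g)=(U_g^\ast J\zeta)\lambda_{g^{-1}}.
\end{gather*}

\emph{Step 3: The derivation.} For $\xi\in V$ put $\nabla\xi=(\Theta_0\xi,0)\in\cK_1$. By Lemma~\ref{lem:factorization}(b) and (c),
\begin{gather}
U_g\nabla\xi+\sfr(\pi_g\xi)b(g)=\nabla\pi_g\xi+\sfl(\pi_g\xi)b(g),\label{eq:covariant}\\
\sfl(\xi)^\ast\nabla\eta+\sfr(\eta)^\ast\nabla\xi=0.\label{eq:metric}
\end{gather}
The algebra $\mathcal A$ is the algebraic crossed product of the tensor algebra of $V_{\mathbb C}$ by $G$. The cocycle identity and \eqref{eq:covariant} show that the assignments
\begin{equation*}
\hat\partial s(\xi)=\nabla\xi,\qquad\hat\partial\lambda_g=b(g)\lambda_g\quad(b(g)\in\cK_0)
\end{equation*}
respect the relations $\lambda_g\lambda_h=\lambda_{gh}$ and $\lambda_gs(\xi)=s(\pi_g\xi)\lambda_g$. Hence they extend to a derivation $\hat\partial\colon\mathcal A\to\cK\otimes\ell^2(G)$. The identity $\mathcal J\hat\partial a=\hat\partial(a^\ast)$ holds on the generators and therefore on $\mathcal A$.

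Let $\nabla_i\colon V^{\otimes n}\to\cN_{n,i}$ be the map that applies $\nabla$ to the $i$-th factor. We show by induction on $n$ that
\begin{equation}\label{eq:dWick}
\hat\partial W(\xi_1,\dots,\xi_n)=\sum_{i=1}^n\nabla_i(\xi_1\otimes\dots\otimes\xi_n).
\end{equation}
Let $n\geq2$. The operator $\sfr(\xi)^\ast$ vanishes on $\cK_0$, so the right action of a Wick word on a vector in $\cK_1$ involves at most one annihilation:
\begin{equation*}
(\nabla\xi_1)W(\xi_2,\dots,\xi_n)=\nabla_1(\xi_1\otimes\dots\otimes\xi_n)+\sfr(\xi_n)\cdots\sfr(\xi_3)\sfr(\xi_2)^\ast\nabla\xi_1.
\end{equation*}
By the induction hypothesis and \eqref{eq:commute},
\begin{align*}
s(\xi_1)\hat\partial W(\xi_2,\dots,\xi_n)={}&\sum_{i=2}^n\nabla_i(\xi_1\otimes\dots\otimes\xi_n)+\sfr(\xi_n)\cdots\sfr(\xi_3)\sfl(\xi_1)^\ast\nabla\xi_2\\
&+\langle\xi_1,\xi_2\rangle\hat\partial W(\xi_3,\dots,\xi_n).
\end{align*}
Adding these equations and using \eqref{eq:metric} and \eqref{eq:Wick}, we obtain \eqref{eq:dWick}. Since $W(\xi_1,\dots,\xi_n)b(g)=\sfl(\xi_1)\cdots\sfl(\xi_n)b(g)$, it follows that $\hat\partial$ maps $\mathcal A_{n,g}$ into the complexification of $\cK_n\lambda_g$. These spaces are mutually orthogonal.

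\emph{Step 4: Closability.} On $\mathcal A_{n,g}$, the derivation differs from $\sum_i\nabla_i$ by a bounded operator. So it suffices to find a total subset of $\cK_n$ that lies in $\dom\nabla_i^\ast$ for every $i$. By Lemma~\ref{lem:factorization}(d), the vectors
\begin{equation*}
\zeta=\eta_1\otimes\dots\otimes\eta_{j-1}\otimes\nu\otimes\eta_{j+1}\otimes\dots\otimes\eta_n\qquad(1\leq j\leq n,\ \eta_k\in V,\ \nu\in\dom\nabla^\ast)
\end{equation*}
form a total set. Clearly $\zeta\in\dom\nabla_j^\ast$. If $i<j$, then by \eqref{eq:gluing} the projection of $\zeta$ onto $\cN_{n,i}$ has the form
\begin{equation*}
\eta_1\otimes\dots\otimes\eta_{i-1}\otimes(\sfl(\eta_i)\otimes1)\zeta',\qquad\zeta'\in\cK_0\otimes H^{\otimes(n-i)}.
\end{equation*}
By \eqref{eq:metric} we have $\abs{\langle\sfl(\eta_i)p,\nabla\xi\rangle}\leq\norm{\nabla\eta_i}\norm p\norm\xi$. Thus $\nabla^\ast\sfl(\eta_i)\colon\cK_0\to H$ is everywhere defined and bounded, which gives $\zeta\in\dom\nabla_i^\ast$. The case $i>j$ is symmetric.

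Hence $\hat\partial$ is closable, and we let $\hat{\mathcal E}$ be the associated Dirichlet form. The first identity in \eqref{eq:energy} is clear. For the second, put $p=b(g)$. Using Lemma~\ref{lem:factorization}(c) and the definition of $D$, we get
\begin{align*}
\hat{\mathcal E}(s(\xi)\lambda_g,s(\eta)\lambda_g)&=\langle\nabla\xi+\sfl(\xi)p,\nabla\eta+\sfl(\eta)p\rangle\\
&=\langle\Theta_0\xi,\Theta_0\eta\rangle+\langle\Theta_0\xi,\Theta_1(p\otimes\eta)\rangle+\norm p^2\langle\xi,\eta\rangle\\
&=\Psi_{e,g}(\xi,\eta)+\ell(g)\langle\xi,\eta\rangle.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
For a cnd function $\ell$ on a countable group $G$ and $\kappa\in\mathbb R$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $(T_t^\ell)_{t\geq0}$ satisfies the geometric Ricci condition with constant $\kappa$.
\item There is a B\'ezout kernel with constant $\kappa$ for $\ell$.
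\item The geometric Ricci condition holds with the free Gaussian triple and $R=\kappa\,\mathrm{id}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(iii)$\implies$(i) is trivial.

(ii)$\implies$(iii): Let $\hat L$ be the generator from Proposition~\ref{prop:extension}. By \eqref{eq:energy} and (B1), every $a\in\mathcal A$ satisfies
\begin{equation*}
\hat{\mathcal E}(a,\lambda_g)=\ell(g)\langle a,\lambda_g\rangle,\qquad\hat{\mathcal E}(a,\delta\lambda_g)=(\ell(g)-\kappa)\langle a,\delta\lambda_g\rangle.
\end{equation*}
As $\mathcal A$ is a core, the first identity shows that $e^{-t\hat L}$ extends $T^\ell_t$, and the second gives \eqref{eq:GRic} with $R=\kappa\,\mathrm{id}$.

(i)$\implies$(ii): The vectors $\bar\delta(\lambda_g)\lambda_g^\ast\in\mathcal H_\delta$ are skew-adjoint, have squared norm $\ell(g)$, and form a cocycle for the conjugation action. We may therefore identify them with $b(g)$. Then $V$ is a real subspace of $\mathcal H_\delta$ consisting of skew-adjoint elements, and $\pi_g\xi=\lambda_g\xi\lambda_g^\ast$. For $\xi\in V$ write $\xi_{xy}=\lambda_x^\ast\xi\lambda_y$. We have
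\begin{equation}\label{eq:xixy}
(\pi_g\xi)_{gx,gy}=\xi_{xy},\qquad\xi_{xy}^\ast=-\xi_{yx},\qquad(b(y)-b(x))_{xy}=\bar\delta(\lambda_{x^{-1}y}).
\end{equation}

For $t>0$, equip $\hat M\otimes_{\mathrm{alg}}\hat M$ with the positive semidefinite inner product $\langle a\otimes c,a'\otimes c'\rangle=\hat\tau(c^\ast\hat T_t(a^\ast a')c')$, and let $\Omega_x=\lambda_x\otimes\lambda_x^\ast$. Since $\hat T_t$ is symmetric and extends $T^\ell_t$,
\begin{gather}
\langle\Omega_x\xi,\Omega_y\eta\rangle=\langle\xi\Omega_x,\eta\Omega_y\rangle=e^{-td(x,y)}\langle\xi,\eta\rangle,\label{eq:same}\\
\langle\Omega_x\xi,\eta\Omega_y\rangle=\langle\xi_{xy},\hat T_t\eta_{xy}\rangle.\label{eq:mixed}
\end{gather}
These identities hold for $\xi,\eta\in\hat M$. After separation and completion, they extend by continuity to $L^2(\hat M)$.

In particular, $\norm{\Omega_x\xi-\xi\Omega_y}^2=2\langle\xi_{xy},(1-\hat T_t)\xi_{xy}\rangle$. For $\xi=b(g)$ and $(x,y)=(e,g)$ this is $O(t)$ as $t\to0$, by \eqref{eq:GRic}. By \eqref{eq:same}, changing $x$ or $y$ changes the vector $\Omega_x\xi-\xi\Omega_y$ by $O(\sqrt t)$. Hence $\xi_{xy}$ lies in the domain of the Dirichlet form $\hat{\mathcal E}$ of $\hat L$ for all $\xi\in V$ and $x,y\in G$. We can thus define
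\begin{equation*}
\Psi_{x,y}(\xi,\eta)=\Re\hat{\mathcal E}(\xi_{xy},\eta_{xy})-d(x,y)\langle\xi,\eta\rangle+\Re\langle\xi,(R-\kappa)\eta\rangle.
\end{equation*}
The symmetry and invariance properties follow from \eqref{eq:xixy}, because $\hat T_t$ preserves adjoints and $R$ is a bimodule map with a Hermitian form. Property (B1) follows from \eqref{eq:xixy} and \eqref{eq:GRic}.

Let $(x_i,\xi_i)$ be a finite family and $\xi=\sum_i\xi_i$. By \eqref{eq:same} and \eqref{eq:mixed},
\begin{align*}
0&\leq\frac12\Big\lVert\sum_i(\Omega_{x_i}\xi_i\pm\xi_i\Omega_{x_i})\Big\rVert^2\\
&=(1\pm1)\norm\xi^2-t\sum_{i,j}\Big(d(x_i,x_j)\langle\xi_i,\xi_j\rangle\pm\Re\hat{\mathcal E}\big((\xi_i)_{x_ix_j},(\xi_j)_{x_ix_j}\big)\Big)+o(t).
\end{align*}
The lower sign, together with $\langle\xi,(R-\kappa)\xi\rangle\geq0$, gives (B2). If $\xi=0$, the upper sign gives
\begin{equation*}
\sum_{i,j}\Psi_{x_i,x_j}(\xi_i,\xi_j)\leq-2\sum_{i,j}d(x_i,x_j)\langle\xi_i,\xi_j\rangle=4\sum_{i,j}K(x_i,x_j)\langle\xi_i,\xi_j\rangle,
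\end{equation*}
which is (B3).
\end{proof}

Let $X$ be a finite subset of a real vector space. A \emph{quadric} of $X$ is a real polynomial of degree at most two on the affine hull of $X$ that vanishes on $X$. A \emph{zero} of $X$ is a point of the complexified affine hull at which all quadrics of $X$ vanish. A real zero $p$ is \emph{simple} if the differentials at $p$ of the quadrics of $X$ have trivial common kernel.

\begin{corollary}\label{cor:zeros}
If $(T_t^\ell)_{t\geq0}$ satisfies the geometric Ricci condition with a constant $\kappa>0$, then for every finite $F\subset G$, all zeros of $b(F)$ are real and simple.
\end{corollary}
\begin{proof}
Take $\Theta$ from Theorem~\ref{thm:main} and Lemma~\ref{lem:factorization}. For a vector $\xi\neq0$ parallel to the affine hull of $b(F)$, consider
\begin{equation*}
\Phi(p,q)=\langle\Theta(p)\xi,\Theta(q)(q-p)\rangle+\kappa\langle\xi,q-p\rangle.
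\end{equation*}
This is a polynomial of degree at most two in each of $p$ and $q$, and it vanishes on $b(F)\times b(F)$ by (B1). Hence it vanishes whenever both arguments are zeros of $b(F)$. If $p$ is a real zero, then $\Phi(p,\cdot)$ is a quadric of $b(F)$, and its derivative at $p$ in the direction $\xi$ is $\norm{\Theta(p)\xi}^2+\kappa\norm\xi^2>0$. So $p$ is simple. If $p$ were a zero with imaginary part $\xi\neq0$, then $\bar p$ would be a zero as well. But $\Phi(p,\bar p)=-2i(\norm{\Theta(p)\xi}^2+\kappa\norm\xi^2)\neq0$.
\end{proof}

\begin{remark}
The conditions on $(\Psi,\kappa)$ are linear equations and linear matrix inequalities. For a finite group, the optimal constant in the geometric Ricci condition is therefore the value of a semidefinite program.
\end{remark}

\begin{remark}
The kernel $\Psi=0$ recovers the fact that the constant $0$ is always admissible \cite{BGJ23}. If $\phi\colon\Cay(G,S)\to\{0,1\}^I$ is an isometric embedding and $b=\phi-\phi(e)$, then $\Psi_{x,y}(\xi,\eta)=\sum_i(-1)^{\phi_i(x)+\phi_i(y)}\xi_i\eta_i$ is a B\'ezout kernel with constant $1$. This recovers the geometric Ricci condition for partial cubes from \cite{Wir26}.
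\end{remark}

\begin{remark}
The theorem also gives sharp constants when the Lichnerowicz inequality is strict. Let $\abs G=n\geq2$ and $S=G\setminus\{e\}$. Then $V$ is the space of real functions on $G$ with sum zero, and $b(x)=(1_x-1_e)/\sqrt2$. Let $P$ be the projection onto $V$ and put $\theta_x\xi=2P1_x\otimes\xi-P\operatorname{diag}(\xi)P\in V\otimes V$. Then
\begin{equation*}
\Psi_{x,y}(\xi,\eta)=\tfrac12\langle\theta_x\xi,\theta_y\eta\rangle=\big(\tfrac12-\tfrac1n+2\delta_{x,y}\big)\langle\xi,\eta\rangle-\xi(x)\eta(x)-\xi(y)\eta(y).
\end{equation*}
The first expression gives (B2) and (B3), and the second gives (B1) with $\kappa=\frac12+\frac1n$. This constant is optimal, as one sees by testing $K\circ K\geq\kappa K$ on a constant family. It improves the constant $\frac12$ from \cite{BGJ23} and agrees with the intertwining curvature of the complete graph computed in \cite{MWZ24}.
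\end{remark}

\section{Separation of the curvature conditions}\label{sec:separation}

We first turn finite graphs into Cayley graphs. Let $X$ be a finite subset of a Euclidean space $H_X$ whose affine hull is $H_X$, and join two points of $X$ if their distance is $1$. We call $X$ \emph{admissible} if this graph is connected and its path metric is $\norm{x-y}^2$. For $o\in X$ put $K^o(x,y)=\langle x-o,y-o\rangle$.

Let $X$ be admissible and fix $x_0\in X$. Let $G_X$ be the free group with basis $(a_x)_{x\neq x_0}$, put $a_{x_0}=e$, and consider the finite symmetric generating set
\begin{equation*}
S_X=\{a_x^{-1}a_y\mid x,y\in X\text{ adjacent}\}.
\end{equation*}
The Cayley graph is obtained by placing a copy of $X$ on each \emph{block} $A_g=\{ga_x\mid x\in X\}$, $g\in G_X$. The incidence graph between group elements and blocks is a tree, since contracting the edges between $g$ and $A_g$ gives the standard Cayley tree of $G_X$. For $h\in G_X$, let $p_g(h)\in X$ be such that $ga_{p_g(h)}$ is the neighbor of $A_g$ on the path to $h$ in this tree.

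\begin{lemma}\label{lem:tree}
The word length of $(G_X,S_X)$ is cnd. Its cocycle is
\begin{equation*}
b(h)=(p_g(h)-p_g(e))_{g\in G_X}\in\bigoplus_{g\in G_X}H_X,
\end{equation*}
where $\pi$ permutes the summands. The word-length semigroup satisfies the complete $\Gamma_2$-criterion with constant $\kappa$ if and only if $K^o\circ K^o\geq\kappa K^o$ for all $o\in X$.
\end{lemma}
\begin{proof}
A path from $h$ to $h'$ in the Cayley graph has to cross every block between $h$ and $h'$ in the tree. Therefore $d(h,h')=\sum_g\norm{p_g(h)-p_g(h')}^2$. The cocycle identity follows from $p_{hg}(hk)=p_g(k)$. Thus
\begin{equation}\label{eq:Ksum}
K=\sum_gK_g,\qquad K_g(h,h')=K^{p_g(e)}(p_g(h),p_g(h')).
\end{equation}
Each $K_g$ is positive, so Schur's product theorem gives $K\circ K\geq\sum_gK_g\circ K_g$. This proves that the condition is sufficient. It is necessary because $K$ restricts to $K^o$ on the block $A_{a_o^{-1}}$.
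\end{proof}

\begin{lemma}\label{lem:CGE}
If all points of $X$ are simple zeros of $X$, then there is $\kappa>0$ such that the word-length semigroup of $(G_X,S_X)$ satisfies the complete gradient estimate with constant $\kappa$ for every operator mean.
\end{lemma}
\begin{proof}
For a quadric $q$ of $X$ with Hessian $q''$, the function $\tilde q(x,y)=q(x)+\frac12\langle\nabla q(x),y-x\rangle$ is symmetric and affine in each variable. Summing over a basis of the quadrics, define the self-adjoint operators
\begin{equation*}
Z(x,y)=\sum_q\Big(\tfrac12\nabla q(x)\nabla q(y)^{\mathsf T}+\tfrac12\nabla q(y)\nabla q(x)^{\mathsf T}-\tilde q(x,y)q''\Big).
\end{equation*}
Then $Z$ is symmetric and affine in each variable. For $x,y\in X$ we have $\langle\nabla q(x),y-x\rangle=2\tilde q(x,y)=-\langle\nabla q(y),y-x\rangle$, and hence $Z(x,y)(y-x)=0$. By assumption there is $c>0$ such that $Z(o,o)=\sum_q\nabla q(o)\nabla q(o)^{\mathsf T}\geq c$ for all $o\in X$. Let $C>0$ be an upper bound for the norms of the linear maps $v\otimes\xi\mapsto(Z(o,o+v)-Z(o,o))\xi$ with $o\in X$. Put $\varepsilon=2c/C^2$, $\kappa=c^2/C^2$ and
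\begin{equation*}
B_h=\ell_{S_X}(h)+\varepsilon\bigoplus_gZ(p_g(e),p_g(h)),\qquad\vec P_t(\xi\lambda_h)=(e^{-tB_h}\xi)\lambda_h.
\end{equation*}
The operators $\vec P_t$ are bounded. Since $B_hb(h)=\ell_{S_X}(h)b(h)$ and $B_{h^{-1}}=\pi_h^\ast B_h\pi_h$, they satisfy the first condition in \eqref{eq:intertwining} and commute with the involution.

We claim that the operator-valued kernel $Q(h,k)=B_h+B_k-d(h,k)-2\kappa$ is positive. It is diagonal with respect to the direct sum, so let $(\xi_h)$ be a finitely supported family in the summand with index $g$. Put $\xi=\sum_h\xi_h$ and $T=\sum_h(p_g(h)-p_g(e))\otimes\xi_h$. From $K\geq K_g$ we obtain
\begin{equation*}
\sum_{h,k}\langle\xi_h,Q(h,k)\xi_k\rangle\geq2\norm T^2-2\varepsilon C\norm T\norm\xi+2(\varepsilon c-\kappa)\norm\xi^2=2\Big(\norm T-\frac cC\norm\xi\Big)^2,
\end{equation*}
which proves the claim. Consequently, the kernel
\begin{multline*}
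e^{-t(d(h,k)+2\kappa)}-e^{-tB_h}e^{-tB_k}\\
=\int_0^te^{-(t-r)(d(h,k)+2\kappa)}e^{-rB_h}Q(h,k)e^{-rB_k}\,dr
\end{multline*}
is positive by Schur's product theorem. This gives the second condition in \eqref{eq:intertwining}, with coefficients in any finite von Neumann algebra.
\end{proof}

Our two graphs lie in root lattices of type $D$. For the relation between root lattices and graphs of negative type, see \cite{TD87}. Let $C_0$ and $C_1$ be the sets of vectors in $\{0,1\}^5$ of even and of odd weight. We use coordinates $(u,v,w)\in\mathbb R\times\mathbb R^5\times\mathbb R^5$ and \emph{one half} of the standard inner product. Define
\begin{align*}
X_1={}&(\{0\}\times C_1)\cup\{(1,0),(-1,0)\}\subset\mathbb R^6,\\
X_2={}&(\{0\}\times C_1\times C_0)\cup\{(-1,0,0)\}\\
&\cup\{(1,0,e_1+e_2),(1,0,e_1+e_3),(1,0,e_2+e_3)\}\subset\mathbb R^{11}.
\end{align*}
These sets have $18$ and $260$ points.

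\begin{lemma}\label{lem:graphs}
\begin{enumerate}[(a)]
\item The sets $X_1$ and $X_2$ are admissible.
\item Every function on $X_1$ is the restriction of a polynomial of degree at most two. The points of $X_1$ with $u=0$ are simple zeros. At $(\pm1,0)$, the common kernel of the differentials of the quadrics is the $u$-axis.
\item All points of $X_2$ are simple zeros. The point $(0,0,e_1)$ is a zero of $X_2$ that is not simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $C_0$, on $C_1$, and on $X_1$ with one of the points $(\pm1,0)$ removed, the squared distance is half the Hamming distance of a cube. The points $(\pm1,0)$ have squared distance $2$ from each other and squared distance $\frac12(1+\sum_jv_j)\geq1$ from $(0,v)$. Hence the squared distance is a metric on $X_1$, and so also on $X_2\subset X_1\times C_0$. It is therefore a lower bound for the path metric.

Within $C_0$ and $C_1$, the bound is attained by changing two coordinates at a time. From $(\pm1,0)$ one reaches $(0,v)$ through $(0,e_j)$, where $v_j=1$, and one reaches $(\mp1,0)$ through $(0,e_1)$. In $X_2$ one uses the same paths and changes $w$ while $u=0$. The three points with $u=1$ are mutually adjacent. Both sets clearly span the ambient space affinely.

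For (b) and (c), note that a polynomial $k$ of degree at most two that vanishes on $C_0$ or on $C_1$ vanishes on $\{0,1\}^5$. Indeed, on the cube we have $k=\pm\chi k$, where $\chi$ is the parity character, and the Walsh expansion of $\chi k$ has only terms of degree at least three.

(b) The multilinear polynomials in $v$ of degree at most two form a space of dimension $16=\abs{C_1}$, so they restrict to all functions on $C_1$. The values at $(\pm1,0)$ can then be adjusted using $u$ and $u^2$. The quadrics $v_j^2-v_j$ and $uv_j$ show that the points with $u=0$ are simple, and that the common kernel at $(\pm1,0)$ is contained in the $u$-axis.

Write an arbitrary quadric as $q=\beta u^2+uf(v)+k(v)$ with $f$ affine. Then $k(0)=0$ by the observation above, so $\beta\pm f(0)=0$. Hence $\beta=f(0)=0$ and $\partial_uq(\pm1,0)=0$.

(c) The polynomials
\begin{equation}\label{eq:quadrics}
v_j^2-v_j,\qquad w_j^2-w_j,\qquad uv_j,\qquad u\Big(u+1-\sum_jw_j\Big)
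\end{equation}
are quadrics of $X_2$. At any point of $X_2$, the common kernel of the differentials of the first ten is the $u$-axis. If $u=0$, then some $v_j$ equals $1$ and $\partial_u(uv_j)=1$. If $u=\pm1$, then the $u$-derivative of the last polynomial is $\pm1$. Thus all points of $X_2$ are simple.

Now let $q=\beta u^2+uf(v,w)+k(v,w)$ be any quadric of $X_2$. Applying the observation above first in $v$ and then in $w$, we see that $k$ vanishes on $\{0,1\}^{10}$. In particular, $q(0,0,e_1)=0$. Evaluating $q$ at the four points with $u\neq0$ gives $f(0,0)=\beta$ and $f(0,e_i+e_j)=-\beta$ for $1\leq i<j\leq3$. As $f$ is affine,
\begin{equation*}
2f(0,e_1)=f(0,e_1+e_2)+f(0,e_1+e_3)-f(0,e_2+e_3)+f(0,0)=0.
\end{equation*}
Hence $\partial_uq(0,0,e_1)=0$.
\end{proof}

\begin{theorem}\label{thm:separation}
\begin{enumerate}[(a)]
\item The word-length semigroup of $(G_{X_2},S_{X_2})$ satisfies the complete $\Gamma_2$-criterion with constant $1/24$, and the complete gradient estimate with a positive constant for every operator mean. It does not satisfy the geometric Ricci condition with any positive constant.
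\item The word-length semigroup of $(G_{X_1},S_{X_1})$ satisfies the $\Gamma_2$-criterion with a positive constant. It does not satisfy the complete $\Gamma_2$-criterion with any positive constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be one of the two sets and $o\in X$. For a real family $(c_x)_{x\in X\setminus\{o\}}$, put
\begin{equation*}
m=\sum_xc_x(x-o),\qquad T=\sum_xc_x(x-o)\otimes(x-o).
\end{equation*}
If $\abs\cdot$ denotes the standard norms of the coordinate arrays, then $K^o[c]=\frac12\abs m^2$ and $(K^o\circ K^o)[c]=\frac14\abs T^2$. For every polynomial $q$ of degree at most two, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\sum_xc_x(q(x)-q(o))=q'(o)m+\tfrac12q''T,
\end{equation}
where $q''$ is regarded as a linear form on tensors. The left side vanishes if $q$ is a quadric of $X$.

(a) We apply \eqref{eq:Taylor} to the quadrics \eqref{eq:quadrics}. The first ten give $\abs{m_{v_j}}=\abs{T_{v_jv_j}}$ and $\abs{m_{w_j}}=\abs{T_{w_jw_j}}$. If the $u$-coordinate of $o$ is $0$, then $\abs{m_u}=\abs{T_{uv_j}}$ for some $j$. Otherwise, the last quadric gives
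\begin{equation*}
\abs{m_u}\leq\abs{T_{uu}}+\sum_j\abs{T_{uw_j}}+\sum_j\abs{T_{w_jw_j}}\leq\sqrt{11}\,\abs T.
\end{equation*}
In both cases $\abs m^2\leq12\abs T^2$. Thus $K^o\circ K^o\geq\frac1{24}K^o$, and Lemma~\ref{lem:tree} yields the complete $\Gamma_2$-criterion. The complete gradient estimate follows from Lemmas~\ref{lem:CGE} and \ref{lem:graphs}(c).

On the other hand, $b(A_e)$ is a translate of $X_2$, which has a zero that is not simple. By Corollary~\ref{cor:zeros}, the geometric Ricci condition fails for every $\kappa>0$.

(b) By \eqref{eq:Taylor} and Lemma~\ref{lem:graphs}(b), the family $c$ is determined by $(m,T)$. Hence $K^o+K^o\circ K^o$ is strictly positive definite on $X_1\setminus\{o\}$. Moreover, if $T=0$, then $m$ is annihilated by the differentials at $o$ of all quadrics. So the null space of $K^o\circ K^o$ is trivial if $o\neq(\pm1,0)$, and at most one-dimensional otherwise.

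Let $o=(\pm1,0)$. The functional $q\mapsto\partial_uq(o)$ on polynomials of degree at most two vanishes on the quadrics, so it is a linear combination of evaluations at points of $X_1$. Its coefficients $(n_x)_{x\neq o}$ form a family with $T=0$ and $m=(1,0)$. By Lemma~\ref{lem:tree}, the complete $\Gamma_2$-criterion therefore fails for every $\kappa>0$. At least three of the $n_x$ are nonzero, since $T=0$ would otherwise produce three collinear points in $X_1$. This is impossible because the squared distance is a metric.

It remains to prove the $\Gamma_2$-criterion. Let $f_h=c_h\lambda_h\varphi$ be a finitely supported family with $\varphi\in\ell^2(G_{X_1})$, and put $\Delta=(K\circ K)[f]$. We write $\lesssim$ for inequalities up to constants that do not depend on $f$. Root the incidence tree at $e$. For $h\neq e$, let $F_h$ be the sum of $f_{h'}$ over $h'=h$ and all group elements $h'$ that are descendants of $h$. With $o=p_g(e)$ we have
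\begin{equation*}
K_g[f]=K^o[(F_{ga_x})_{x\neq o}],\qquad(K_g\circ K_g)[f]=(K^o\circ K^o)[(F_{ga_x})_{x\neq o}].
\end{equation*}
Thus $K[f]\lesssim\sum_{h\neq e}\norm{F_h}^2$, and it suffices to show that this sum is $\lesssim\Delta$.

Call a block \emph{inner} if it contains $e$, and \emph{outer} otherwise. If $A_g$ is outer and $A_{g'}$ is the inner block on the path from $e$ to $A_g$, then $K_{g'}$ is constant and at least $1$ on the support of $K_g$. Hence \eqref{eq:Ksum} and Schur's product theorem give
\begin{equation}\label{eq:outer}
K\circ K\geq\sum_gK_g\circ K_g+\sum_{A_g\text{ outer}}K_g.
\end{equation}
Since $K^o+K^o\circ K^o$ is strictly positive definite, the sum of $\norm{F_h}^2$ over all $h$ outside the inner blocks is $\lesssim\Delta$. For $h\neq e$ in an inner block, $F_h-f_h$ is a sum of boundedly many such vectors, so that $\norm{F_h-f_h}^2\lesssim\Delta$.

There are $18$ inner blocks, one for each $o\in X_1$, with elements $h_x=a_o^{-1}a_x$. If $o\neq(\pm1,0)$, then \eqref{eq:outer} directly gives $\norm{F_{h_x}}^2\lesssim\Delta$ for $x\neq o$. If $o=(\pm1,0)$, it gives a vector $F\in\ell^2(G_{X_1})$ such that $\norm{F_{h_x}-n_xF}^2\lesssim\Delta$ for $x\neq o$. We finish the proof by showing that $\norm F^2\lesssim\Delta$.

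Choose distinct $x_1,x_2,x_3$ with $n_{x_i}\neq0$, and put $h_i=h_{x_i}$ and $t_i=\abs{c_{h_i}/n_{x_i}}$. Then $\norm{f_{h_i}/n_{x_i}-F}\lesssim\sqrt\Delta$. Taking pointwise absolute values, we get
\begin{equation*}
\big\lVert t_i\abs\varphi-\lambda_{h_i}^\ast\abs F\big\rVert\lesssim\sqrt\Delta.
\end{equation*}
Comparing norms gives $\abs{t_i-t_1}\norm\varphi\lesssim\sqrt\Delta$, and hence
\begin{equation*}
\big\lVert\lambda_{h_ih_1^{-1}}\abs F-\abs F\big\rVert\lesssim\sqrt\Delta\qquad(i=2,3).
\end{equation*}
The elements $h_2h_1^{-1}$ and $h_3h_1^{-1}$ generate a free group of rank two. As this group is not amenable, it has no almost invariant vectors in $\ell^2(G_{X_1})$ \cite[Appendix G]{BdlHV08}. Therefore $\norm F\lesssim\sqrt\Delta$.
\end{proof}

\begin{remark}
Part (b) shows that amenability cannot be omitted from \cite[Proposition 3.1]{Wir26}, even for word-length semigroups. The group in part (a) is also free. We do not decide whether the complete $\Gamma_2$-criterion implies the geometric Ricci condition for word-length semigroups on amenable groups. For any given finite group, Theorem~\ref{thm:main} reduces this to a finite computation.
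\end{remark}

\end{document}
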